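# Thue equations twisted by units in families of number fields, and a conjecture of Levesque and Waldschmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_0,\lambda_1$ be two roots of $X^3-(n-1)X^2-(n+2)X-1$. Levesque and Waldschmidt conjectured that the nontrivial solutions of
$$|\mathrm N(x-\lambda_0^s\lambda_1^ty)|\le m$$
satisfy $\max\{\log|n|,|s|,|t|,\log|x|,\log|y|\}\ll\log m$ with an absolute constant. We prove this conjecture, with an effective constant. More generally, we obtain a bound of this kind, outside finitely many functional solutions, in every totally real one-parameter family of number fields with a full set of generic units. The bound holds for large $|n|$ in general, and for all $n$ when the family is Galois of odd degree.

## 1. Introduction and the main results

The symbols $\kappa_1,\kappa_2,\dots$ stand for effectively computable positive constants, $h$ for the absolute logarithmic height and $\mathrm N$ for the norm. Throughout, $m\ge2$.

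For $n\in\mathbb Z$, let $\lambda_0$ be a root of $X^3-(n-1)X^2-(n+2)X-1$. The other roots are $\lambda_1=-1/(1+\lambda_0)$ and $\lambda_2=-1-1/\lambda_0$. They are units of a cyclic cubic field, one of the *simplest cubic fields* of Shanks. For $s,t\in\mathbb Z$, put
$$F_{n,s,t}(X,Y)=(X-\lambda_0^s\lambda_1^tY)(X-\lambda_1^s\lambda_2^tY)(X-\lambda_2^s\lambda_0^tY).$$

**Theorem 1.** *There is an absolute constant $\kappa_1$ such that all integers $n,s,t,x,y$ with*
$$(s,t)\ne(0,0),\qquad xy\ne0,\qquad |x|\ne|y|,\qquad |F_{n,s,t}(x,y)|\le m$$
*satisfy*
$$\max\{(|s|+|t|)\log(|n|+2),\ \log|x|,\ \log|y|\}\le\kappa_1\log m .$$

This proves, in a slightly stronger form, the conjecture stated in the introduction of [LW1]. The hypothesis there is $\max\{|x|,|y|\}\ge2$. As in [Lu], it has to be read for coprime $x,y$, and it then implies our conditions on $x,y$. These conditions cannot be dropped, since $F_{n,1,0}(x,0)=-F_{n,1,0}(x,-x)=x^3$ for every $n$.

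Theorem 1 comes from a result valid in any degree. Let $f\in\mathbb Z[T,X]$ be irreducible and monic of degree $d\ge3$ in $X$. Put $L=\mathbb Q(T)[X]/(f)$, and let $\mathcal O$ be the integral closure of $\mathbb Q[T]$ in $L$. We call $f$ a *split pencil* if $\mathcal O^\times$ contains $d-1$ elements that are multiplicatively independent modulo constants. In that case $L$ has $d$ places above $T=\infty$, so there are $d$ embeddings
$$\sigma_1,\dots,\sigma_d:L\to\mathbb Q((1/T)).$$

Let $\mathcal N$ be the set of integers $n$ for which $f(n,X)$ is irreducible, and put $K_n=\mathbb Q[X]/(f(n,X))$. Each $\Gamma\in\mathcal O$ has a specialization $\Gamma(n)\in K_n$. For large $|n|$, the $d$ embeddings of $K_n$ are obtained by evaluating the series at $T=n$.

Fix a finitely generated group $\mathcal U$ of units of the integral closure of $\mathbb Z[T]$ in $L$. A *functional solution* is a triple $(\Gamma,P,Q)$ such that $\Gamma\in\mathcal U$ generates $L$, the polynomials $P,Q\in\mathbb Z[T]$ are nonzero, and $P-Q\Gamma\in\mathcal O^\times$.

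**Theorem 2.** *Given a split pencil $f$ and the group $\mathcal U$, one can compute constants $n_0,\kappa_2$ and a finite set $\mathcal S$ of functional solutions with the following property. Let $n\in\mathcal N$ with $|n|\ge n_0$, and let $\Gamma\in\mathcal U$ be such that $\gamma=\Gamma(n)$ generates $K_n$. Let $x,y$ be nonzero integers with $|\mathrm N(x-\gamma y)|\le m$. Then either $xQ(n)=yP(n)$ for some $(\Gamma,P,Q)\in\mathcal S$, or*
$$\max\{\log(|n|+2),\ h(\gamma),\ \log|x|,\ \log|y|\}\le\kappa_2\log m .$$
*If $L/\mathbb Q(T)$ is Galois of odd degree, the condition $|n|\ge n_0$ can be omitted.*

Two statements lie behind Theorem 2, and both allow twisting by the whole unit group. For a number field $K$ of degree $d\ge3$, consider the system
$$x,y\in\mathbb Z\setminus\{0\},\quad \gamma\in\mathbb Z_K,\quad \mathbb Q(\gamma)=K,\quad |\mathrm N\gamma|\le m,\quad |\mathrm N(x-\gamma y)|\le m,\tag{1}$$
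and put $H=\max\{h(\gamma),\log|x|,\log|y|\}$.

**Theorem 3.** *Given a split pencil $f$, one can compute $n_0$ and $\kappa_3$ such that, for $n\in\mathcal N$ with $|n|\ge n_0$, every solution of (1) in $K_n$ satisfies $H\le\kappa_3\log(m|n|)$.*

**Theorem 4.** *Given a Galois extension $K/\mathbb Q$ of degree $d\ge3$, one can compute $\kappa_4$ such that every solution of (1) satisfies $H\le\kappa_4\log m$, unless*
$$x/y=\gamma+\tau(\gamma)\quad\text{or}\quad y/x=\gamma^{-1}+\tau(\gamma)^{-1}\tag{2}$$
*for an automorphism $\tau$ of order $2$. In particular, there is no exception when $d$ is odd.*

We do not treat the solutions (2) in a fixed field, nor the small values of $n$ in a non-Galois pencil. We give no numerical values for the constants.

The case $(s,t)=(1,0)$ of the equation $F_{n,s,t}(x,y)=\pm1$ was solved by Thomas [T] and Mignotte [M]. The case $t=0$ was treated effectively in [LW1] and solved completely in [HPZ]. For a general right-hand side, the estimates of [LW1] give no bound for $n$. Hilgart and Ziegler [HZ1, HZ2] allow two exponents, subject to restrictions on them. The closest result to Theorem 1 is due to Lu [Lu], who obtains the conjectured bound when $\min\{|x|,|y|\}$ or $\bigl||x|-|y|\bigr|$ is at most a fixed power of $m$.

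For a fixed field, effective bounds were obtained for a cyclic group of twists in [LW4], for fields with at most one real embedding in [LW3], and for restricted sets of twists in [LW2, HZ3]. Theorem 4 yields Conjecture 1 of [LW2] for abelian fields of odd degree. For pencils, Amoroso, Masser and Zannier [AMZ2] prove polynomial bounds for untwisted norm form equations when the parameter is large.

Proofs of the $abc$ conjecture [O] and of effective forms of Vojta's inequality were announced in December 2026. They can be expected to bear on these questions, but nothing below depends on them.

Our proof begins with arguments adapted from [LW2, LW4]. They show that, for a large solution, each of $\gamma$ and $\beta=x-\gamma y$ has one very small conjugate, the others being of nearly equal size. Siegel's identity then has three dominant terms, and linear forms in logarithms give nothing more. For large $|n|$ we pass this point with a theorem from [AMZ1].

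In a Galois field we use instead the fact that a conjugate of $\beta$ is approximately a real power of $\gamma$. This gives $d-1$ approximate multiplicative relations on a variety of dimension $d$, one fewer than Habegger's bounded height theorem [Ha] requires. The integrality of $x$ and $y$ replaces the missing relation, much as in Runge's method. The joint use of Siu's inequality and Ax's theorem is borrowed from [Ha].

## 2. Examples

**Pencils of genus zero.** Let $g,g_0\in\mathbb Z[X]$ be coprime, with $g$ monic of degree $d$ and $g_0$ of degree $d-1$ with distinct rational roots. Then $f=g-Tg_0$ is a split pencil, since the linear factors of $g_0$ are independent units. This covers the simplest fields of degrees $3$, $4$ and $6$, for which $g_0$ is respectively
$$X(X+1),\qquad X(X^2-1),\qquad X(X^2-1)(X+2)(2X+1).$$

**The split families of Thomas.** Let $f=\prod_{k=1}^d(X-p_k(T))\pm1$, where the $p_k\in\mathbb Z[T]$ are distinct and their differences are not all constant. For each $l$, there is a root $X_l\in\mathbb Q((1/T))$ with $\deg(X_l-p_l)<0$. The matrix $(-\deg(X_l-p_k))$ is the Laplacian of a connected weighted graph, so it has rank $d-1$. It follows that $f$ is irreducible and that the units $X-p_k$ make it a split pencil.

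**E. Lehmer's quintics.** These form a cyclic pencil of degree $5$ in which any four roots are independent units [SW]. Theorem 2 applies to it with no restriction on the size of $n$.

## 3. Auxiliary results

### 3.1. Diophantine tools

**Proposition 5.** *Let $s,D$ be positive integers and $b_1,\dots,b_s$ integers.*

(a) *Fix nonzero algebraic numbers $\theta_1,\dots,\theta_s$. If $\nu\neq0$ has degree at most $D$, if $H_0\ge\max\{1,h(\nu)\}$ and if $\nu\prod\theta_l^{b_l}\ne1$, then*
$$\log\Bigl|\nu\prod\theta_l^{b_l}-1\Bigr|\ge-cH_0\log\bigl(2+\max|b_l|/H_0\bigr),$$
*where $c$ is computable from $D$ and the $\theta_l$.*

(b) *Let $\ell_0,\dots,\ell_s$ be logarithms of algebraic numbers generating a field of degree at most $D$. Suppose that $E\ge e$, that*
$$H_l\ge\max\{h(e^{\ell_l}),E|\ell_l|,\log E\}\qquad(0\le l\le s),$$
*and that $1+|b_l|(\log E)/H_0\le E$ for $1\le l\le s$. If $\ell=\ell_0+\sum b_l\ell_l\ne0$, then*
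$$\log|\ell|\ge-cH_0\prod_{l=1}^s\frac{H_l}{\log E},$$
*where $c$ is computable from $s$ and $D$.*

Part (a) follows from [LW4, Proposition 5(ii)]. Part (b) is [W, Theorem 9.1 and Proposition 9.21], with both parameters $E^*$ and $B$ taken equal to $\max\{E,D\}$.

**Proposition 6** ([AMZ1, Theorem 1.4]). *Let $\mathcal C$ be a smooth projective curve over $\overline{\mathbb Q}$, with a height $h$ attached to a divisor of degree $1$. Let $f_1,\dots,f_r$ be nonzero rational functions on $\mathcal C$ whose ratios are not all constant. There is an effective constant $c$ such that, if $N\ge c$ and*
$$\alpha_1f_1(z)^N+\dots+\alpha_rf_r(z)^N=0$$
*with $z\in\mathcal C(\overline{\mathbb Q})$, algebraic $\alpha_a$ and no proper vanishing subsum, then*
$$h(z)\le r\,h(\alpha_1:\dots:\alpha_r)/N+c.$$

### 3.2. Geometric tools

**Proposition 7** (Siu; [La, Theorem 2.2.15]). *If $\mathcal A,\mathcal B$ are nef $\mathbb Q$-divisors on a projective variety of dimension $k$ and $\mathcal A^k>k\,\mathcal A^{k-1}\cdot\mathcal B$, then $\mathcal A-\mathcal B$ is big. In particular, a multiple of $\mathcal A-\mathcal B$ has a nonzero section.*

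**Proposition 8** ([Ax, Theorem 3]). *Let $\Delta$ be a set of derivations of a field $F$ of characteristic $0$, with field of constants $F_0$. Let $y_\nu,z_\nu\in F^\times$ $(1\le\nu\le s)$ satisfy $\partial y_\nu=\partial z_\nu/z_\nu$ for all $\partial\in\Delta$. If no nontrivial power product of the $z_\nu$ lies in $F_0$, then*
$$\operatorname{trdeg}_{F_0}F_0(y_1,\dots,y_s,z_1,\dots,z_s)\ge s+\operatorname{rank}(\partial y_\nu).$$

### 3.3. Height inequalities

Let $G$ be a group of order $d\ge3$ and let $\tau\in G$, $\tau\neq1$. Put
$$V=\{z\in\mathbb A^G: z_g\ne0,1\text{ for all }g\},\qquad M_0=\Bigl\{a\in\mathbb Z^G:\sum a_g=0\Bigr\},\qquad M=M_0\oplus M_0.$$
For $\chi=(a,b)\in M$ and $\xi\in\mathbb R$, define
$$\chi(z)=\prod_g z_g^{a_g}(1-z_{g\tau})^{b_g},\qquad \|\chi\|_\xi=\frac12\sum_g|a_g+\xi b_g| .$$
We also use two projective heights on $V$:
$$h_1(z)=h\bigl(1:(1-z_g)_g\bigr),\qquad h_2(z)=h\bigl((1-z_g)_g\bigr).$$

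Let $Y\subset V$ be an irreducible subvariety over $\overline{\mathbb Q}$. On a suitable projective model of $Y$, the heights $h(\chi(z))$, $h_1$, $h_2$ correspond to nef classes $[\chi]$, $D_1$, $D_2$, the pull-backs of $\mathcal O(1)$. Suppose that a multiple of a $\mathbb Q$-divisor $\sum c_\nu[\chi_\nu]+c'D_1+c''D_2$ has a nonzero section. The height machine [HS, Theorem B.3.2] then gives a proper closed subset $Y'\subset Y$ and a constant $c_0$ such that
$$\sum c_\nu h(\chi_\nu(z))+c'h_1(z)+c''h_2(z)\ge-c_0\qquad\text{for }z\in(Y\setminus Y')(\overline{\mathbb Q}).\tag{3}$$
Both $Y'$ and $c_0$ can be computed from the model and the section. We call these finite data a *certificate on $Y$*, and attach to it the continuous piecewise linear function
$$\Psi(\xi)=\sum c_\nu\|\chi_\nu\|_\xi+(c'+c'')\xi .$$

**Lemma 9.** *For every irreducible $Y\subset V$ and every irrational $\xi_0>0$, there is a certificate on $Y$ with $\Psi(\xi_0)<0$.*

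**Proof.** *First case: $Y=V$.* Let $e_1,\dots,e_{d-1}$ be a basis of $M_0$. For positive integers $p,q$ with $|q/p-\xi_0|\le1$, put
$$\chi_\nu=(-qe_\nu,pe_\nu),\qquad \mathcal L=p^{-1}\sum_{\nu=1}^{d-1}[\chi_\nu].$$
We work on a smooth model that dominates the blow-up of $\mathbb P^d$ at the point $(1,\dots,1)$ of $\mathbb A^G$.

Since $\mathcal L$ comes from $(\mathbb P^1)^{d-1}$, we have $\mathcal L^d=0$. Each $\chi_\nu$ is a quotient of forms of degree $O(p)$, so $cD_1-\mathcal L$ is effective for some $c$ independent of $p,q$. The class $D_1-D_2$ is effective as well. Hence all intersection numbers of $\mathcal L,D_1,D_2$ are bounded independently of $p,q$.

More precisely, $D_1-D_2$ is the sum of an effective class and of the strict transform $\mathcal E$ of the exceptional divisor. On $\mathcal E$, the $z_g$ equal $1$ and the $1-z_g$ are homogeneous coordinates. Thus $(\chi_1,\dots,\chi_{d-1})$ restricts to a map of degree $p^{d-1}$ on $\mathcal E$, and
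$$\mathcal L^{d-1}\cdot(D_1-D_2)\ge\mathcal L^{d-1}\cdot\mathcal E=(d-1)! .$$
For $\mathcal A=N\mathcal L+D_1$ and $\mathcal B=D_2+\delta D_1$ with $0<\delta<1$, we obtain
$$\mathcal A^d-d\,\mathcal A^{d-1}\cdot\mathcal B\ge dN^{d-1}\bigl((d-1)!-O(\delta)\bigr)-O(N^{d-2}).$$
This is positive for a small rational $\delta$ and a large integer $N$, both independent of $p,q$. Proposition 7 gives a certificate with
$$\Psi(\xi_0)=O\bigl(N|\xi_0-q/p|\bigr)-\delta\xi_0,$$
which is negative when $q/p$ is close enough to $\xi_0$.

*Second case: $\dim Y\le d-1$.* Let $W$ be the closure of the image of $Y$ in the torus with character group $M$. For a subgroup $U\subset M$, let $W_U$ be the closure of the projection of $W$ to the torus with character group $U$. It suffices to find a suitable section on a model of some $W_U$. Put
$$\Phi=\{(-\xi_0b,b):b\in M_0\otimes\mathbb R\}\subset M_{\mathbb R}.$$
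This space has dimension $d-1$, and $\|\cdot\|_{\xi_0}$ vanishes on it.

Let $F$ be the field of meromorphic functions on a small ball in the smooth locus of $W(\mathbb C)$. Define $\log\phi\in F$ for $\phi\in M_{\mathbb R}$ by linearity. For a subspace $S\subset M_{\mathbb R}$, let $\operatorname{rk}S$ be the dimension of the $F$-span of the forms $d\log\phi$ with $\phi\in S$.

Let $\Delta$ be the space of meromorphic vector fields that kill $\log\phi$ for all $\phi\in\Phi$. Its dimension over $F$ is $\dim W-\operatorname{rk}\Phi$. Let $F_0$ be its field of constants, and let $U$ be the saturated subgroup of characters that lie in $F_0$.

Apply Proposition 8 to characters $z_\nu$ representing a basis of $M/U$, and to their logarithms $y_\nu$. The matrix $(\partial y_\nu)$ has rank $\dim\Delta$. Over $F_0$, the $z_\nu$ have transcendence degree at most $\dim W-\dim W_U$, and the $y_\nu$ have transcendence degree at most $2d-2-\dim(U_{\mathbb R}+\Phi)$. After simplification, we get
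$$\dim W_U\le\operatorname{rk}\Phi-\dim\Phi+\dim(\Phi\cap U_{\mathbb R})\le\operatorname{rk}(\Phi\cap U_{\mathbb R}).\tag{4}$$
If $U=0$, then (4) gives $\operatorname{rk}\Phi\ge d-1\ge\dim W$. This forces $\Delta=0$ and $U=M$, which is absurd. So we may choose $\chi_0\in U\setminus\{0\}$. Since $\xi_0$ is irrational, $\|\chi_0\|_{\xi_0}>0$.

Put $k=\dim W_U$. If $k=0$, then $\chi_0$ is constant on $Y$, and $-[\chi_0]$ provides the certificate.

Suppose $k\ge1$. By (4), there are $\phi_1,\dots,\phi_k\in\Phi\cap U_{\mathbb R}$ whose logarithms are local coordinates at a smooth point of $W_U$. Normalize all logarithms to vanish at that point. For a large integer $N$, choose $\chi_\nu\in U$ with $\chi_\nu=N\phi_\nu+O(1)$.

Near the chosen point, the maps $N^{-1}(\log\chi_\nu)_\nu$ converge uniformly to $(\log\phi_\nu)_\nu$. So the image of $(\log\chi_\nu)_\nu$ contains a ball about $0$ of radius $\gg N$. Every point close to $0$ has $\gg N^k$ translates by $(2\pi\sqrt{-1}\,\mathbb Z)^k$ in this ball. Consequently $(\chi_1,\dots,\chi_k):W_U\to\mathbb G_m^k$ is dominant of degree $\gg N^k$.

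The class $\mathcal A=\sum_{\nu\ge1}[\chi_\nu]$ therefore satisfies $\mathcal A^k\gg N^k$. On the other hand, let $D_0$ be the sum of the classes attached to a basis of $U$. Then $cND_0-\mathcal A$ is effective for a fixed $c$, so $\mathcal A^{k-1}\cdot[\chi_0]\ll N^{k-1}$. By Proposition 7, $\mathcal A-\delta N[\chi_0]$ is big for a fixed rational $\delta>0$. For the resulting certificate,
$$\Psi(\xi_0)=O(1)-\delta N\|\chi_0\|_{\xi_0},$$
which is negative for large $N$. $\square$

### 3.4. An integral dependence relation

**Lemma 10.** *Let $q>p\ge1$ be integers, let $i\in G$ and put $j=i\tau$. Let $w$ and $v_g$ $(g\ne i,j)$ be indeterminates, and put*
$$v_i=0,\qquad v_j=1,\qquad r_g=\frac{(1-v_{g\tau})^p}{w\,v_g^{\,q}}\quad(g\ne i).$$
*Then there is an index $l\ne i,j$ such that $v_l$ is integral over $\mathbb Q[r_g^{\pm1}:g\ne i]$.*

**Proof.** Take $l=j\tau$ if $j\tau\ne i$, and any $l\ne i,j$ otherwise. Consider a valuation, written multiplicatively, whose ring contains $\mathbb Q[r_g^{\pm1}]$. We must show that $|v_l|\le1$. We have
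$$|1-v_{g\tau}|^p=|w||v_g|^q\qquad(g\ne i).$$

If $|w|>1$, then $|v_g|\ge1$ implies $|v_{g\tau}|>1$. Starting from $v_j=1$ and iterating, we reach $|v_i|>1$, which is false. Hence $|w|\le1$. Taking $g=j$ gives $|v_{j\tau}|\le1$, which settles the case $j\tau\ne i$.

If $j\tau=i$, then $\tau^2=1$, and $g=j$ gives $|w|=1$. Now $|v_l|>1$ would imply both $|v_{l\tau}|^p=|v_l|^q$ and $|v_l|^p=|v_{l\tau}|^q$. This is impossible since $p\ne q$. $\square$

## 4. Proof of Theorems 3 and 4

We treat two cases together.

- In case (P), $K=K_n$ and $Z=\min\{|n|,\ H/\log(m|n|)\}$.
- In case (G), $K$ is a fixed Galois field and $Z=H/\log m$.

We must bound $Z$ effectively, apart from the solutions (2) in case (G). So we assume that $Z$ is large and look for a contradiction.

Implied constants are computable. They depend only on $f$ or $K$, and on parameters fixed beforehand. We write $o(H)$ for a quantity whose absolute value is at most $\epsilon H$ once $Z$ exceeds a computable function of $\epsilon$. Thus $\log m=o(H)$. In case (P), both $\log|n|$ and $H/\log|n|$ are also $o(H)$.

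Put $\beta=x-\gamma y$, so that $h(\beta)\ll H$. Denote the conjugates of $\gamma$ and $\beta$ by $\gamma_l$ and $\beta_l$, and put
$$u_l=y\gamma_l/x,\qquad\text{so that}\qquad 1-u_l=\beta_l/x.$$
The $u_l$ are distinct and different from $0$ and $1$. A *monomial* is a product of powers of the $\gamma_l$ and $\beta_l$ with fixed integer exponents.

**Step 1.** *Every monomial can be written as*
$$\chi=\nu\,\theta_1^{b_1}\cdots\theta_s^{b_s},\qquad h(\nu)=o(H),\tag{5}$$
*with $\nu$ in the normal closure of $K$. In case (G), the $\theta_t$ are fixed units and $|b_t|\ll H$. In case (P), $\theta_t=\Theta_t(n)$ for fixed algebraic series $\Theta_t\in\mathbb Q((1/T))$, and $|b_t|\ll H/\log|n|$.*

It is enough to decompose $\gamma$ and $\beta$. In case (G) this is [ST, Lemma A.15].

In case (P), let $\varepsilon_1,\dots,\varepsilon_{d-1}\in\mathcal O^\times$ be independent modulo constants. The logarithmic embedding of $\varepsilon_t(n)$ is
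$$(\deg\sigma_l\varepsilon_t)_l\,\log|n|+O(1),$$
and these degree vectors form a basis of the hyperplane of sum zero. Put $b=H/\log|n|$. We can therefore choose integers $b_t\ll b$ such that the logarithms of the absolute values of the conjugates of $\nu=\gamma\prod\varepsilon_t(n)^{-b_t}$ differ from one another by $O(\log|n|)$.

The norms of the $\varepsilon_t$ are constants, so $\log|\mathrm N\nu|=O(\log m+b)$. A fixed integer multiple of each $\varepsilon_t^{\pm1}$ is integral over $\mathbb Z[T]$, so $\nu$ has a denominator of size $e^{O(b)}$. Hence $h(\nu)\ll\log(m|n|)+b=o(H)$. The same argument applies to $\beta$.

**Step 2.** *Given the exponents of a monomial $\chi$, an integer $D$ and $\epsilon>0$, one can compute $\delta>0$ with the following property. For $Z$ large, and for every nonzero algebraic $\mu$ of degree at most $D$ with $h(\mu)\le\delta H$,*
$$\chi=\mu\qquad\text{or}\qquad|\chi/\mu-1|\ge e^{-\epsilon H}.\tag{6}$$

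Write $\chi/\mu=\nu\prod\theta_t^{b_t}$ with $h(\nu)\le2\delta H$. The implied constants in this step do not depend on $\delta$.

In case (G), Proposition 5(a) bounds $-\log|\chi/\mu-1|$ by $O(\delta H\log(2+1/\delta))$ when $\chi\ne\mu$. This suffices for small $\delta$.

In case (P), suppose that $0<|\chi/\mu-1|<e^{-\epsilon H}$. The principal logarithm $\ell$ of $\chi/\mu$ is then $O(1/|n|)$. Separating the leading term of $\Theta_t$, write
$$\theta_t=c_tn^{k_t}e^{\ell_t},\qquad c_t\in\mathbb Q^\times,\quad \ell_t=O(1/|n|),\quad h(e^{\ell_t})\ll\log|n|.$$
Then $\ell_0=\ell-\sum b_t\ell_t$ is a logarithm of $\nu'=\nu n^k\prod c_t^{b_t}$, where $k=\sum k_tb_t$. With $b=H/\log|n|$, we have $|\ell_0|\ll b/|n|$. Taking absolute values in the definition of $\nu'$ gives
$$|k|\log|n|\ll h(\nu)+b\ll\delta H,$$
so $h(\nu')\ll\delta H$. For $Z$ large, Proposition 5(b) applies with $E=|n|$, $H_0\asymp\delta H$ and $H_t\asymp\log|n|$. It gives $-\log|\ell|\ll\delta H$, a contradiction for small $\delta$.

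**Step 3.** *Only one of the $u_l$ can be very close to each of $0$, $1$, $\infty$.*

Define $A,B,C$ and indices $i,j,k$ by
$$A=\max_l\log^+\frac1{|u_l|},\qquad B=\max_l\log^+\frac1{|1-u_l|},\qquad C=\max_l\log^+|u_l|,$$
the maxima being attained at $i$, $j$, $k$ respectively. All three numbers are $O(H)$. For $l\ne l'$, the quantities
$$\frac{1-u_l}{1-u_{l'}},\qquad\frac{u_l}{u_{l'}},\qquad\frac{1-1/u_l}{1-1/u_{l'}}$$
are monomials different from $1$. By (6), they are at distance at least $e^{-o(H)}$ from $1$. These three bounds prevent $u_l$ and $u_{l'}$ from both being very close to $0$, to $1$ and to $\infty$ respectively.

Writing $\mathbf 1_i(l)$ for the indicator of $l=i$, we deduce
$$\log|u_l|=C\mathbf 1_k(l)-A\mathbf 1_i(l)+o(H),\qquad \log|1-u_l|=C\mathbf 1_k(l)-B\mathbf 1_j(l)+o(H).\tag{7}$$
Summing over $l$ and using (1), we find
$$d\log|x|=B-C+o(H),\qquad d\log|y|=B-A+o(H).\tag{8}$$
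In particular $A,C\le B+o(H)$. Since $\gamma_l=xu_l/y$ is an algebraic integer, we also have $h(\gamma)\ll A+C+o(H)$. It follows that $B\gg H$.

**Step 4.** *We may assume that $A\ge C$ and $A\gg H$.*

Take distinct indices $l,l'\ne j$. From $1-u_l=(u_j-u_l)+(1-u_j)$ and (7), we get
$$\frac{\beta_l}{\beta_{l'}}=\mu\bigl(1+O(e^{-B+o(H)})\bigr),\qquad\text{where}\quad\mu=\frac{\gamma_j-\gamma_l}{\gamma_j-\gamma_{l'}} .$$
Here $\beta_l/\beta_{l'}\ne\mu$, because $u_j\ne1$ and $u_l\ne u_{l'}$. Step 2 therefore gives $h(\mu)\gg H$. Hence $h(\gamma)\gg H$, and so $\max\{A,C\}\gg H$.

The substitution
$$(x,y,\gamma,m)\mapsto(y\,\mathrm N\gamma,\ x,\ \mathrm N\gamma/\gamma,\ m^d)$$
preserves (1) and changes $H$ by $O(\log m)$. It replaces each $u_l$ by $1/u_l$. So it exchanges $A$ with $C$, and it exchanges the two relations in (2). This proves the claim. Note that now $i\ne j$.

**Step 5.** *We have $C=o(H)$, and*
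$$u_i+u_j=1\qquad\text{or}\qquad B-A\gg H.\tag{9}$$

First,
$$\frac{\beta_i}{y\gamma_j}=\frac{1-u_i}{u_j}=1+O(e^{-\min\{A,B\}}).$$
By Step 2 with $\mu=y$, either this number equals $1$ or $\log|y|\gg H$. In view of (8), this proves (9).

Next suppose that $C\ge1$, so that $k\ne i,j$. The monomial
$$\frac{\beta_i\gamma_k}{\gamma_j\beta_k}=\frac{1-u_i}{u_j(1/u_k-1)}$$
equals $-1+O(e^{-C+o(H)})$. If it differs from $-1$, then (6) gives $C=o(H)$.

Otherwise $1-u_i=u_j(1-1/u_k)$. This excludes the first alternative in (9), so $B-A\gg H$. Apply an automorphism of the normal closure that sends $u_i$ to $u_j$. We obtain
$$1-u_j=u_l(1-1/u_{l'})\qquad\text{for some } l \text{ and some } l'\ne j.$$
By (7), the right-hand side has absolute value at least $e^{-A-o(H)}$. Hence $B\le A+o(H)$, a contradiction.

Combining (7) and (8) with $C=o(H)$, we arrive at
$$\log|\gamma_l|=A\Bigl(\frac1d-\mathbf 1_i(l)\Bigr)+o(H),\quad \log|\beta_l|=B\Bigl(\frac1d-\mathbf 1_j(l)\Bigr)+o(H),\quad \log|x|=\frac Bd+o(H).\tag{10}$$
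For $l\ne j$, the number $\gamma_l/\gamma_j$ has a conjugate $\gamma_i/\gamma_{l'}$ with $l'\ne i$. Therefore
$$h(\gamma_l/\gamma_j)\gg H\qquad(l\ne j).\tag{11}$$

**Step 6.** *End of the proof of Theorem 3.*

Fix $l\ne i,j$. Siegel's identity reads
$$\gamma_j\beta_i-\gamma_l\beta_i-\gamma_j\beta_l+\gamma_i\beta_l+\gamma_l\beta_j-\gamma_i\beta_j=0 .$$
Divide it by $x^2/y$. Up to errors $O(e^{-A+o(H)})$, the six terms become
$$1,\quad -u_l,\quad u_l-1,\quad 0,\quad 0,\quad 0.$$
By (7), a sum of one or two of the first three has absolute value at least $e^{-o(H)}$. So, in a partition of the identity into minimal vanishing subsums, the first three terms lie in the same subsum. Write this subsum as
$$\chi_1+\dots+\chi_r=0,\qquad \chi_2/\chi_1=-\gamma_l/\gamma_j.$$
By (5), $\chi_a=\nu_a\prod_t\theta_t^{b_{a,t}}$ with $h(\nu_a)=o(H)$.

We reduce to a single exponent by the method of [AMZ1]. Put $b=H/\log|n|$ and fix a large integer $R$. Dirichlet's theorem gives integers $p_{a,t}$ and $1\le q\le R^{6s}$ with
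$$|qb_{a,t}/b-p_{a,t}|\le1/R.$$
Put $N=\lfloor b/q\rfloor$ and $f_a=\prod_t\Theta_t^{p_{a,t}}$. The $f_a$ belong to a finite set depending only on $R$. For $Z$ large in terms of $R$, we have $b_{a,t}=Np_{a,t}+O(N/R)$ and $N\log|n|\ge H/(2q)$. Hence
$$\chi_a=\alpha_af_a(n)^N,\qquad h(\alpha_a)\ll R^{-1}N\log|n|,$$
with an implied constant independent of $R$.

If $f_2/f_1$ is constant, then $h(\chi_2/\chi_1)\le O(H/R)+o(H)$. This contradicts (11) for large $R$.

Otherwise, apply Proposition 6 to the curve whose function field is generated by the $\Theta_t$ and $T$. The point $z$ given by evaluation at $n$ satisfies $h(z)\gg\log|n|$. We obtain
$$\log|n|\ll R^{-1}\log|n|+c(R).$$
This is impossible when $R$ is large and $Z$ is large in terms of $R$. Theorem 3 is proved. $\square$

**Step 7.** *Heights in the Galois case.*

From now on we are in case (G). Embed $K$ in $\mathbb C$ and index the conjugates by $G=\operatorname{Gal}(K/\mathbb Q)$, so that $\gamma_g=g(\gamma)$. Put $\tau=i^{-1}j\ne1$.

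If $u_i+u_j=1$, then $x/y=\gamma+\tau(\gamma)$. Applying $\tau$ shows that $\tau^2=1$, so we are in the exceptional case (2). We may therefore assume, by (9), that the slope
$$\xi=B/A$$
lies in a computable compact interval $I\subset(1,\infty)$.

By (10), $\log|\beta_{g\tau}|=\xi\log|\gamma_g|+o(H)$ for all $g$. Consider the point $u=(u_g)\in V$, with the notation of §3.3. For fixed $\chi=(a,b)\in M$, we have
$$\chi(u)=\prod_g\gamma_g^{a_g}\beta_{g\tau}^{b_g}.$$
This is a unit times a number of height $o(H)$. Its image under $g'\in G$ has logarithmic absolute value $-A(a_g+\xi b_g)+o(H)$, where $g=g'^{-1}i$. Therefore
$$h(\chi(u))=\frac Ad\|\chi\|_\xi+o(H).\tag{12}$$

Moreover, $h_1(u)=h(x:(\beta_g)_g)$ and $h_2(u)=h((\beta_g)_g)$. The coordinates are algebraic integers and $|\mathrm N\beta|\le m$, so the finite places contribute $O(\log m)$. By (10),
$$h_1(u)=\frac Ad\,\xi+o(H),\qquad h_2(u)=\frac Ad\,\xi+o(H).\tag{13}$$

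**Step 8.** *Every rational $q/p>1$ has a computable neighbourhood that cannot contain $\xi$ when $Z$ is large.*

Put $\rho_g=\beta_{g\tau}^p\gamma_g^{-q}$. These numbers are conjugate. By (10) and Step 1, their common height $h_\rho$ satisfies
$$h_\rho\le|p\xi-q|A+o(H).$$
Lemma 10 provides $l\ne i,j$ and a polynomial $\mathcal R(X;r)$ with $\mathcal R(v_l;r)=0$. This polynomial is monic in $X$, of degree $n_1$ say, and its coefficients are Laurent polynomials in the $r_g$. It can be found by enumeration.

Specialize $v_g=u_g$ for $g\ne i,j$, and $w=x^{q-p}y^{-q}$. We have
$$\rho_g=\frac{(1-u_{g\tau})^p}{w\,u_g^q},\qquad u_i=O(e^{-A}),\qquad u_j=1+O(e^{-A}).$$
So $r_g$ specializes to $\rho_g(1+O(e^{-A}))$. Consequently
$$|\mathcal R(u_l;\rho)|\le\exp\bigl(-A+O(h_\rho)+o(H)\bigr)\le e^{-A/2},$$
provided that $|\xi-q/p|$ is small enough.

Some root $\mu$ of $\mathcal R(X;\rho)$ then satisfies $|u_l-\mu|\le e^{-A/(2n_1)}$. It has degree at most $dn_1$, and $h(\mu)\ll h_\rho+1$. Since $\log|u_l|=o(H)$, we get $\mu\neq0$ and
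$$\gamma_l/\gamma_j=u_l/u_j=\mu\bigl(1+O(e^{-A/(3n_1)})\bigr).$$
If $|\xi-q/p|$ is smaller than a computable constant, then $h(\mu)/H$ is small enough for Step 2 to give $\gamma_l/\gamma_j=\mu$. It is also small enough for this equality to contradict (11).

**Step 9.** *End of the proof of Theorem 4.*

Consider a certificate on a subvariety $Y$, with $\Psi<0$ on a compact interval $J$. By (12) and (13), the left-hand side of (3) at $z=u$ equals
$$\frac Ad\Psi(\xi)+o(H).$$
Thus, if $\xi\in J$ and $Z$ exceeds a computable bound, then $u\in Y$ implies $u\in Y'$.

Let $\xi_0\in I$ be irrational. Apply Lemma 9 to $V$, then to each irreducible component of the resulting closed subset, and so on. The dimension drops at each stage, so we obtain a finite tree of certificates ending with the empty set. All their functions $\Psi$ are negative on some compact interval $J$ with rational endpoints and with $\xi_0$ in its interior. Hence $\xi\notin J$ for large $Z$.

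The interiors of these intervals, together with the neighbourhoods of Step 8, cover $I$. By compactness, finitely many of them suffice. Whether given data form such a tree for a given interval $J$ can be checked by a finite computation. By enumerating all trees with their intervals, together with the rationals of Step 8, we therefore find a finite cover in finite time. The largest of the corresponding bounds for $Z$ is the constant $\kappa_4$. $\square$

## 5. Proof of Theorem 2

Suppose that $L/\mathbb Q(T)$ is Galois of odd degree. Then so is $K_n/\mathbb Q$ for each $n\in\mathcal N$, and Theorem 4 disposes of the finitely many $n$ with $|n|<n_0$.

It remains to treat $|n|\ge n_0$, for an arbitrary split pencil. If $|n|$ is bounded, or if $m\ge|n|^{1/(2d)}$, then Theorem 3 gives the result. So assume that $|n|$ is large and that $m<|n|^{1/(2d)}$. Theorem 3 now gives $H\ll\log|n|$.

Write $\Gamma_k=\sigma_k\Gamma$. The homomorphism $\Gamma\mapsto(\deg\Gamma_k)_k$ on $\mathcal U$ has kernel contained in $\{\pm1\}$. Expanding $\Gamma$ in a basis of $\mathcal U$ modulo torsion, we see that
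$$h(\Gamma(n))\gg\max_k|\deg\Gamma_k|\,\log|n|.$$
Hence $\Gamma$ belongs to a computable finite set, and we may regard it as fixed. It generates $L$, since $\Gamma(n)$ generates $K_n$.

The discriminant of $\Gamma$ is a nonconstant polynomial in $T$, because the affine line has no nontrivial connected unramified cover. So the integers $\delta_{kl}=\deg(\Gamma_k-\Gamma_l)$ satisfy $\sum_{k<l}\delta_{kl}\ge1$.

Write $|\beta_k|=|n|^{t_k}$. The $t_k$ are bounded and their sum is at most $1/(2d)$. Hence there are $k\ne l$ with
$$t_k+t_l\le\delta-2\epsilon,\qquad\text{where }\delta=\delta_{kl},\quad\epsilon=1/(2d^2).$$
The integers $a=\lfloor\delta-t_l-\epsilon\rfloor$ and $a'=\delta-1-a$ are bounded, and they satisfy
$$a+t_l\le\delta-\epsilon,\qquad a'+t_k\le\delta-\epsilon.$$

There is a nonzero pair $(P,Q)\in\mathbb Z[T]^2$ such that
$$\deg(P-Q\Gamma_k)\le a,\qquad\deg(P-Q\Gamma_l)\le a' .$$
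To see this, assume by symmetry that $a\le a'$. If $a\ge0$, take $(P,Q)=(1,0)$. If $a<0$, the polynomials $Q$ of degree at most $a'-\delta$ depend on $-a$ coefficients. The first inequality imposes only $-a-1$ linear conditions on them, and the second inequality then follows.

Fixing one such pair for each $(k,l,a)$ gives a finite list. The identity
$$\bigl(P(n)y-Q(n)x\bigr)(\gamma_k-\gamma_l)=\bigl(P(n)-Q(n)\gamma_k\bigr)\beta_l-\bigl(P(n)-Q(n)\gamma_l\bigr)\beta_k$$
shows that the integer $P(n)y-Q(n)x$ is $O(|n|^{-\epsilon})$. It therefore vanishes.

Since $|n|$ is large, we may remove any common factor of $P$ and $Q$. Both are nonzero, because $xy\ne0$. Now $\gcd(P(n),Q(n))\ll1$, so
$$|\mathrm N(P(n)-Q(n)\gamma)|\ll m<|n|^{1/2}.$$
The polynomial $\mathrm N_{L/\mathbb Q(T)}(P-Q\Gamma)$ must then be a nonzero constant. Thus $(\Gamma,P,Q)$ is a functional solution, taken from a computable finite list. $\square$

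## 6. Proof of Theorem 1

Take $f=X^3+X^2-2X-1-TX(X+1)$. This is a split pencil with $\mathcal N=\mathbb Z$, and
$$L=\mathbb Q(\lambda),\qquad \mathcal O=\mathbb Q\bigl[\lambda,\lambda^{-1},(1+\lambda)^{-1}\bigr].$$
The Galois group is generated by $\tau:\lambda\mapsto-1/(1+\lambda)$. It acts on $\mathcal O^\times/\mathbb Q^\times\simeq\mathbb Z^2$ with characteristic polynomial $X^2+X+1$. Let $\mathcal U=\{\pm\lambda^a(1+\lambda)^b:a,b\in\mathbb Z\}$.

**Lemma 11.** *Every functional solution $(\Gamma,P,Q)$ has $P$ and $Q$ constant, with $P=\pm Q$.*

**Proof.** We first show that, for a nonconstant $\Theta\in\mathcal O^\times$, no nonconstant $S\in\mathbb Q[T]$ divides $\Theta-\tau\Theta$ in $\mathcal O$. Put
$$g=\Theta/\tau\Theta=\pm\lambda^a(1+\lambda)^b.$$
The elements $g$ and $\tau g$ of $\mathcal U$ are multiplicatively independent.

Suppose that $S$ divides $g-1$. Then it also divides $\tau g-1$. Let $z\in\mathbb C\setminus\{0,-1\}$ be a zero of $S(T(\lambda))$. From $g(z)=(\tau g)(z)=1$, we deduce that $z$ and $1+z$ are roots of unity. Hence $z^2+z+1=0$, which means that $z$ is a fixed point of $\tau$. The function $S(T(\lambda))$ therefore vanishes at $z$ to order at least $3$, and so does $g-1$. But $g'/g=a/\lambda+b/(1+\lambda)$ has no multiple zero in $\mathbb C$. This is a contradiction.

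Now put $\Theta=P-Q\Gamma$. The units $\Theta$ and $\Theta/\Gamma=P/\Gamma-Q$ are nonconstant. Moreover, $Q$ divides $\Theta-\tau\Theta$, and $P$ divides $\Theta/\Gamma-\tau(\Theta/\Gamma)$. So $P$ and $Q$ are constant.

The nonconstant function $\Gamma$ takes the value $P/Q$ somewhere on $\mathbb P^1$. Since $\Theta$ is a unit, this happens at one of $0,-1,\infty$. At these points, the only finite nonzero values of elements of $\mathcal U$ are $\pm1$. $\square$

For each $n$, the units of $K_n$ modulo $\pm1$ form a torsion-free module over the Eisenstein integers. Hence $\lambda_0$ and $\lambda_1$ are multiplicatively independent. For $(s,t)\ne(0,0)$, the unit $\gamma=\lambda_0^s\lambda_1^t$ therefore generates $K_n$. Moreover,
$$h(\gamma)\gg(|s|+|t|)\log(|n|+2)$$
with an absolute effective constant. For large $|n|$ this follows from the series expansions, as in §5. For each of the remaining $n$ it follows from the independence of $\lambda_0$ and $\lambda_1$.

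We have $F_{n,s,t}(x,y)=\mathrm N(x-\gamma y)$, and the pencil is Galois of degree $3$. So Theorem 2 applies for every $n$. By Lemma 11, its first alternative forces $|x|=|y|$, which is excluded. Its second alternative gives the bound of Theorem 1. $\square$
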